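\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[A short proof of the idempotent theorem]{A short proof of the quantitative non-abelian idempotent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $f$ is an integer-valued function on a finite group, and that the singular values of convolution by $f$ have sum at most $M$. Sanders proved that $f$ can then be built by adding and subtracting at most $L(M)$ indicator functions of cosets. Carenini, building on work of Beke, Goh, Hatami, Jaffe and Naylor, showed that $L(M)=\exp(O(M^4))$ suffices.

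We give a simpler proof of the theorem with this bound. The iterative selection argument at the centre of the earlier proof is replaced by one step: place a Gaussian at each of certain translates of $f$, and go to a point where their sum is largest. Nothing is assumed beyond calculus and the singular value decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $G$ is a finite group, and equip the functions on $G$ with the inner product coming from the uniform probability measure. Each function $f$ acts on this space by convolution,
\begin{equation*}
L_fu(a):=\frac{1}{|G|}\sum_{b \in G}{f(ab^{-1})u(b)},
\end{equation*}
and its \emph{algebra norm} $\|f\|_{A(G)}$ is the sum of the singular values of $L_f$. For abelian $G$ the characters diagonalise $L_f$, and we recover the $\ell^1$-norm of the Fourier transform.

The basic examples are cosets. If $H \leq G$ then $L_{1_H}$ is $|H|/|G|$ times an orthogonal projection of rank $|G|/|H|$, and $L_{1_{xH}}$ differs from it by a unitary factor, so $\|1_{xH}\|_{A(G)}=1$. A signed sum of $L$ such functions is therefore integer-valued and has norm at most $L$. Green and Sanders \cite{GS08} proved a converse for abelian groups, and Sanders \cite[Theorem 1.2]{San11} extended it to all finite groups. We shall prove his theorem in the following form.

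\begin{theorem}\label{thm.main}
Suppose that $G$ is a finite group and $f:G \rightarrow \Z$ satisfies $\|f\|_{A(G)} \leq M$. Then
\begin{equation*}
f=\sum_{i=1}^L{\sigma_i1_{x_iH_i}} \quad\textrm{with}\quad L \leq \exp(O(M^4)),
\end{equation*}
where $\sigma_i \in \{-1,1\}$, $x_i \in G$ and $H_i \leq G$. At most $2M^2$ different subgroups are needed.
\end{theorem}

This is a quantitative form of the idempotent theorem, due to Cohen \cite{Coh60} for locally compact abelian groups and to Lefranc \cite{Lef72} and Host \cite{Hos86} in general. The bound on $L$ in \cite{San11} is triply tower in $O(M^2)$, and was reduced to triply exponential in \cite{San21}. Both papers rely on non-abelian substitutes for Fre{\u\i}man's theorem.

A much shorter route was found in 2026. Beke, Goh, Hatami, Jaffe and Naylor \cite{BGHJN26} proved the analogous result for Schur multipliers, and Carenini \cite{Car26} saw that their key lemma can be applied equivariantly, obtaining the bound $\exp(O(M^4))$. The account in \cite[\S\S4--5]{BGHJN26} is the simplest proof that we know of, and is the closest to ours. The bound in Theorem \ref{thm.main} is thus not new; our purpose is to simplify the proof further.

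\section{An overview of the argument}\label{sec.over}

We first recall the proof in \cite{BGHJN26}. One represents $f$ by a vector $v$ in a Hilbert space on which $G$ acts, as Host does, and inducts on $\|v\|^2$ among almost integer-valued functions, a class brought to the problem by Green and Sanders. The inductive step has four parts.
\begin{enumerate}
\item \emph{(Many translates)} If $f$ is supported on few cosets of its stabiliser then there is nothing to do. Otherwise many distinct translates of $f$ are non-zero at the identity.
\item \emph{(A common sign)} By the pigeonhole principle one may assume that they are all positive there, so that their averages are not small.
\item \emph{(A nearly constant subfamily)} One passes to a large subfamily on which every linear functional of norm one is nearly constant. This is the main work. It is done by a second induction, on the distance from the origin to the convex hull of the family, which repeatedly passes to an extreme part of the family in a bad direction \cite[Proposition 5.3]{BGHJN26}. The method comes from Goh and Hatami \cite{GH25}, and before that from the perceptron algorithm.
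\item \emph{(Splitting)} The average $p$ of the subfamily is almost integer-valued, and for some translate $v_x$ both $p$ and $v_x-p$ are shorter than $v$.
\end{enumerate}

We keep the outer induction and parts (1) and (4). Parts (2) and (3), and with them the second induction, are removed. Instead we take $p$ to be a point maximising
\begin{equation*}
\Phi(q):=\sum_x{\exp(-t\|v_x-q\|^2)},
\end{equation*}
where $t$ is large. Everything we need can be read off from this choice. The gradient of $\Phi$ vanishes at $p$, so $p$ is a weighted average of the $v_x$. We have $\Phi(p) \geq \Phi(0)$, so no single weight is large. Finally, suppose that a functional is almost integer-valued on the $v_x$. On the line through $p$ in the direction of that functional, $\Phi$ is a positive combination of narrow Gaussians centred near integers, and so its highest point is near an integer too.

The maximisation has familiar relatives. The equation saying that a mode of a sum of Gaussians is a weighted mean is the basis of the mean shift method in statistics \cite{FH75}, and subgaussian estimates are deduced from the maximality of a Gaussian sum in the theory of lattices, following Banaszczyk \cite{Ban93}. We are not aware of an earlier use of it for idempotents.

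The Hilbert space is set up in \S\ref{sec.hil}, the point $p$ is studied in \S\ref{sec.gauss}, and the induction is carried out in \S\ref{sec.pmt}.

\section{The $A(G)$-norm: passing to Hilbert space}\label{sec.hil}

We need one standard fact about the algebra norm, which goes back to Eymard \cite{Eym64}. We include the proof.

\begin{lemma}[Matrix coefficients]\label{lem.coef}
Suppose that $G$ is a finite group and $f:G \rightarrow \R$. Then there is an orthogonal representation $\pi$ of $G$ on a real Hilbert space, and vectors $v,w$ with $\|v\| \leq \|f\|_{A(G)}$ and $\|w\| \leq 1$, such that $f(y)=\langle \pi(y)v,w\rangle$ for all $y \in G$.
\end{lemma}
\begin{proof}
We may assume that $S:=\|f\|_{A(G)}>0$. The singular value decomposition of the real matrix of $L_f$ gives
\begin{equation*}
\frac{1}{|G|}f(ab^{-1})=\sum_i{s_i\alpha_i(a)\beta_i(b)},
\end{equation*}
where $s_i \geq 0$, $\sum_i{s_i}=S$, and $(\alpha_i)_i$ and $(\beta_i)_i$ are orthonormal bases of $\R^G$ with its standard inner product. Putting $a=yb$ and summing over $b$ we get $f(y)=\sum_i{s_i\langle \lambda(y)\beta_i,\alpha_i\rangle}$, where $\lambda(y)\beta(a):=\beta(y^{-1}a)$. Take $\pi$ to be a direct sum of copies of $\lambda$, with $v:=(\sqrt{s_iS}\,\beta_i)_i$ and $w:=(\sqrt{s_i/S}\,\alpha_i)_i$.
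\end{proof}

In \cite{San11} the norm is also described by duality, as $\sup\{|\langle f,g\rangle|:\|L_g\| \leq 1\}$, and the lemma holds equally with that definition. Indeed, averaging the orthogonal matrix $\sum_i{\alpha_i(a)\beta_i(b)}$ over the shifts $(a,b)\mapsto (ac,bc)$ gives the matrix of some $L_g$ with $\|L_g\| \leq 1$ and $\langle f,g\rangle=S$.

\section{From a sum of Gaussians to an almost integer-valued average}\label{sec.gauss}

There is no group in this section. Given a probability measure $\nu$ on a finite set $X$, we write $\E$ for the average over $x \in X$ with respect to $\nu$.

\begin{lemma}[The peak of a sum of Gaussians]\label{lem.peak}
Suppose that $(v_x)_{x \in X}$ is a finite non-empty family of vectors of length at most $R$ in a real Hilbert space $V$, and $t>0$. Then there is a probability measure $\nu$ on $X$, with $\nu(x) \leq \exp(tR^2)/|X|$ for all $x$, whose mean $p:=\E v_x$ satisfies
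\begin{equation}\label{eqn.sub}
\E\exp(2t\langle v_x-p,z\rangle) \leq \exp(t\|z\|^2) \quad\textrm{for all } z \in V.
\end{equation}
\end{lemma}
\begin{proof}
The function $\Phi(q):=\sum_{x \in X}{\exp(-t\|v_x-q\|^2)}$ attains a maximum on $V$, since it tends to $0$ at infinity on the span of the $v_x$ and is not decreased by projecting $q$ onto that span. Let $p$ be a maximiser and put
\begin{equation*}
\nu(x):=\exp(-t\|v_x-p\|^2)/\Phi(p).
\end{equation*}
Then $\nu(x) \leq 1/\Phi(0) \leq \exp(tR^2)/|X|$. On expanding the squares, the inequality $\Phi(p+z) \leq \Phi(p)$ is exactly (\ref{eqn.sub}), and the equation $\nabla\Phi(p)=0$ is exactly $p=\E v_x$.
\end{proof}

Inequality (\ref{eqn.sub}) says that the $v_x$ are concentrated about $p$ in every direction. In a direction where their coordinates are nearly integers, almost all of these integers must therefore be the same.

\begin{lemma}[Rounding]\label{lem.round}
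Suppose that $\nu$ and $p$ are as in Lemma \ref{lem.peak} with $t \geq 8$, that $\|u\| \leq 1$, and that $(n_x)_{x \in X}$ are integers with $|\langle v_x,u\rangle-n_x| \leq 1/4$. If $n$ is an integer nearest to $\langle p,u\rangle$, then
\begin{equation*}
\E|n_x-n| \leq 2\exp(-t/16).
\end{equation*}
\end{lemma}
\begin{proof}
Put $Z_x:=\langle v_x-p,u\rangle$ and $D_x:=|n_x-n|$. If $D_x \geq 1$ then $|Z_x| \geq D_x-3/4 \geq D_x/4$, and since $t \geq 8$ and $\exp(D_x-1) \geq D_x$ we have
\begin{equation*}
D_x\exp(t/8) \leq \exp(tD_x/8) \leq \exp(t|Z_x|/2).
\end{equation*}
The inequality between the outer terms also holds when $D_x=0$. Now average it, noting that (\ref{eqn.sub}) with $z=\pm u/4$ gives $\E\exp(t|Z_x|/2) \leq 2\exp(t/16)$.
\end{proof}

\section{The proof of the main theorem}\label{sec.pmt}

Fix an orthogonal representation $\pi$ of a group $G$ on a real Hilbert space $V$, and a vector $w \in V$ with $\|w\| \leq 1$. For $v \in V$ put $\phi_v(y):=\langle \pi(y)v,w\rangle$, and write $\rho_xf(y):=f(yx)$ for right translation. The map $v \mapsto \phi_v$ is linear, and
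\begin{equation*}
\|\phi_v\|_\infty \leq \|v\| \quad\textrm{and}\quad \phi_{\pi(x)v}=\rho_x\phi_v.
\end{equation*}
In particular, if $f:G \rightarrow \Z$ then
\begin{equation}\label{eqn.gap}
f \not\equiv 0 \quad\textrm{implies}\quad \|v\| \geq 1-\|f-\phi_v\|_\infty.
\end{equation}
Call a function \emph{$N$-elementary} if, for some one subgroup $H$, it is a sum of at most $N$ functions of the form $\pm 1_{xH}$. Right translation preserves this property, because $xHz=(xz)(z^{-1}Hz)$. We put $N_k:=2k\exp(4k(k+3))$.

\begin{proposition}\label{prop.ind}
Suppose that $k \geq 0$ is an integer, and that $f:G \rightarrow \Z$ and $v \in V$ satisfy
\begin{equation*}
\|v\|^2 \leq k/5 \quad\textrm{and}\quad \|f-\phi_v\|_\infty \leq 3^{-k-2}.
\end{equation*}
Then $f$ is a sum of at most $2\|v\|^2$ functions, each of them $N_k$-elementary.
\end{proposition}
\begin{proof}
We induct on $k$, writing $\epsilon:=3^{-k-2} \leq 1/9$. If $f \equiv 0$ we use the empty sum. Otherwise (\ref{eqn.gap}) gives $2\|v\|^2 \geq 1$ and so $k \geq 1$; in particular the case $k=0$ is settled.

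Let $H:=\{h \in G:\rho_hf=f\}$. Then $f$ is constant on left cosets of $H$, and $\|f\|_\infty \leq \|v\|+\epsilon \leq k$. If its support consists of fewer than $2\exp(4k(k+3))$ of these cosets then $f$ is itself $N_k$-elementary. So we may take a finite set $X$ of at least that many points of the support, lying in different cosets. The functions $\rho_xf$ with $x \in X$ are then distinct.

Apply Lemma \ref{lem.peak} to the vectors $v_x:=\pi(x)v$ with $t:=20(k+3)$ to get $\nu$ and $p$. Since $t\|v\|^2 \leq 4k(k+3)$ we have $\nu(x) \leq 1/2$ for all $x \in X$. For each $y \in G$ let $g(y)$ be an integer nearest to $\phi_p(y)$. Lemma \ref{lem.round} with $u=\pi(y)^{-1}w$ and $n_x=f(yx)$ gives
\begin{equation}\label{eqn.conc}
\E|f(yx)-g(y)| \leq 2\exp(-t/16) \leq \epsilon \quad\textrm{for all } y \in G.
\end{equation}
As $\phi_p(y)=\E\phi_v(yx)$, it follows that
\begin{equation}\label{eqn.err}
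\|g-\phi_p\|_\infty \leq 2\epsilon, \quad\textrm{and hence}\quad \|(\rho_xf-g)-\phi_{v_x-p}\|_\infty \leq 3\epsilon \quad\textrm{for all } x \in X.
\end{equation}

Since $p=\E v_x$ we also have
\begin{equation}\label{eqn.pyth}
\|v\|^2=\|p\|^2+\E\|v_x-p\|^2,
\end{equation}
and both terms on the right exceed $1/5$. For the first, $f$ does not vanish on $X$, so (\ref{eqn.conc}) at $y=1_G$ forces $g(1_G) \neq 0$; thus $\|p\| \geq 2/3$ by (\ref{eqn.gap}) and (\ref{eqn.err}). For the second, $\rho_xf=g$ for at most one $x \in X$, so in the same way $\|v_x-p\| \geq 2/3$ with probability at least $1/2$. Both terms in (\ref{eqn.pyth}) are therefore at most $(k-1)/5$.

Choose $x \in X$ minimising $\|v_x-p\|$. By (\ref{eqn.err}) the case $k-1$ of the proposition applies to $g$ with the vector $p$, and to $\rho_xf-g$ with the vector $v_x-p$. Hence $\rho_xf$ is a sum of at most
\begin{equation*}
2\|p\|^2+2\|v_x-p\|^2 \leq 2\|v\|^2
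\end{equation*}
functions which are $N_{k-1}$-elementary, and so $N_k$-elementary. Translating back, the same is true of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Lemma \ref{lem.coef} we may write $f=\phi_v$ with $\|v\| \leq M$. If $M<1$ then $f \equiv 0$. Otherwise apply Proposition \ref{prop.ind} with $k:=\lceil 5M^2\rceil$. This uses at most $2M^2$ subgroups, and gives $L \leq 2M^2N_k=\exp(O(M^4))$.
\end{proof}

\section{Concluding remarks}

The finiteness of $G$ was used only in Lemma \ref{lem.coef}. If $G$ is locally compact and $f$ is an integer-valued element of the Fourier--Stieltjes algebra $B(G)$, then $f=\phi_v$ for some strongly continuous unitary representation, with $\|w\| \leq 1$ and $\|v\| \leq \|f\|_{B(G)}$ \cite[Lemme 2.14]{Eym64}. Passing to the real part of the inner product, we may apply Proposition \ref{prop.ind}. Each stabiliser $H$ in its proof contains every $h$ with $\|\pi(h)v-v\|<1/2$, and so is open, as are its conjugates. This gives the theorem of Lefranc and Host with the same bound, a result also obtained in \cite{Car26}.

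The exponent $M^4$ is the product of $\|v\|^2$ and $t$, and $t$ is of order $M^2$ because the error may triple at each of $O(M^2)$ steps. In the other direction, arithmetic progressions in $\Z/q\Z$ with $q$ a large prime show that $L$ must sometimes be $\exp(\Omega(M))$; see \cite[\S1]{San21}. Our argument does not narrow this gap.

\end{document}
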